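\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\piv}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\Large How much volume can hide behind a convex body}\\[8mm]
{\small\em What hides behind is hardly larger.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{quotation}
{\small\noindent{\bf Abstract\/}
Let $K$ and $L$ be convex bodies in $\RR^n$ such that each hyperplane shadow of $L$ contains a translate of the matching shadow of $K$. It is shown that $V_n(K)\le\frac32V_n(L)$. No smaller constant serves in all dimensions $n\ge2$.

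It is then shown that the supremum of $V_n(K)/V_n(L)$ in dimension $n$ lies between $1+1/(4n^2)$ and $1+\Lambda/n^2$, where $\Lambda$ is an absolute constant. The best upper bound previously known tends to $e$.

For shadows of dimension $k$ the ratio is less than $4^{n/k}$, and the exponent has the correct order when $k\le n/2$.
}
\end{quotation}
\vspace{5mm}

Let $K$ and $L$ be convex bodies in $\RR^n$, and let $1\le k\le n-1$. Write $K\preceq_k L$ if, for every $k$-dimensional subspace $\xi$, the orthogonal projection $L_\xi$ contains a translate of $K_\xi$. Klain \cite{Klain} discovered that this relation allows $K$ to have more volume than $L$. How much more? In other words, how large is
$$\rho_{n,k}=\sup\left\{\frac{V_n(K)}{V_n(L)}\;:\;K\preceq_k L\right\}?$$
This is the first open question of \cite{Klain}, where the estimate $\rho_{n,n-1}\le n$ is proved.

The strongest earlier results are those of Chen, Khovanova, and Klain \cite{CKK}. Using Lutwak's containment theorem \cite{Lutwak}, they showed that $K\preceq_kL$ forces a translate of $K$ to lie in $\frac nkL$ (see also \cite{BK}). Hence $\rho_{n,k}\le(n/k)^n$. For $k=n-1$ this bound tends to $e$, and together with a theorem of Ball \cite{Ball} it gives $\rho_{n,n-1}\le2.942$ for all $n$. They also obtained the bound $n/(n-1)$ for $k=n-1$ when $L$ is a simplex, and observed that the Rogers-Shephard inequality gives $\rho_{2,1}=3/2$. In the other direction, Chen \cite{Chen} found an example in $\RR^3$ with ratio about $1.1634$.

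The factor $n/k$ in the containment theorem is sharp, so better volume bounds require a different method. The following results are proved here.
\begin{enumerate}
\item[$\mathbf 1$.] For every $n\ge3$ one has $\rho_{n,n-1}<3/2$. The best universal constant for hyperplane shadows is therefore the planar value $3/2$.\\[-2mm]
\item[$\mathbf 2$.] There is an absolute constant $\Lambda$ such that, for all $n\ge2$,
$$1+\frac1{4n^2}\;\le\;\rho_{n,n-1}\;\le\;1+\frac{\Lambda}{n^2}.$$
\item[$\mathbf 3$.] For all $1\le k\le n-1$,
$$\frac19\sqrt{\frac{k+1}{n}}\left(1+\frac1k\right)^n\;\le\;\rho_{n,k}\;<\;4^{n/k}.$$
\end{enumerate}
Thus the excess volume vanishes as $n\to\infty$, at the exact order $n^{-2}$. The bound $n/(n-1)$, known for simplices, holds for every $L$ when $n=3$ and when $n$ is large. Moreover, $\rho_{n,k}$ stays bounded precisely when $n/k$ does. The exact values of $\rho_{n,n-1}$ for $n\ge3$ are not determined here, and no attempt is made to compute $\Lambda$.

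Section~\ref{sec-k} contains the short proof of {\bf 3}. Section~\ref{sec-adm} converts the covering condition into a mixed volume inequality involving an auxiliary simplex, and converts that inequality into a volume bound. A simple choice of simplex yields {\bf 1} in Section~\ref{sec-univ}. For {\bf 2} a better simplex is needed. Section~\ref{sec-caps} gives a dimension-free lower bound for a second mixed volume, Section~\ref{sec-ext} selects the simplex by an extremal principle, and Section~\ref{sec-high} combines the two. The last section lists what remains open.

\section{Background and notation}

A convex body is a compact convex set with interior. For a compact convex set $X$, let $h_X$ be its support function and $X^w$ its support set in the direction $w$. Mixed volumes are written $V(X_1,\dots,X_n)$, and $X[j]$ stands for $j$ copies of $X$. They are Minkowski linear, monotone, and translation invariant in each argument. The facts recalled below can be found in \cite{Schneider}.

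For polytopes $P_i$,
\begin{equation}\label{facets}
V(P_1,\dots,P_{n-1},X)=\frac1n\sum_w h_X(w)\,V(P_1^w,\dots,P_{n-1}^w),
\end{equation}
where $w$ runs over unit vectors and only finitely many terms are nonzero.

Fix $n-2$ arguments of the mixed volume, and let $q(X,Y)$ be the resulting function of the other two. The Aleksandrov-Fenchel inequality states that $q(X,Y)^2\ge q(X,X)q(Y,Y)$. It implies that sequences $j\mapsto V(X[j],Y[m-j],\dots)$ are log-concave, and that $q(X,X)^{1/2}$ is concave under Minkowski combination. It also implies Fenchel's inequality
\begin{equation}\label{fenchel}
q(X,X)\,q(Y,Z)\le2\,q(X,Y)\,q(X,Z),
\end{equation}
and the following hyperbolicity property: if $q(Z,Z)>0$ and $q(X,Z)=t\,q(Y,Z)$, then
\begin{equation}\label{hodge}
q(X,X)-2t\,q(X,Y)+t^2q(Y,Y)\le0.
\end{equation}

The Brunn-Minkowski and Rogers-Shephard \cite{RS} inequalities give
\begin{equation}\label{rs}
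2^nV_n(X)\le V_n(X-X)\le\binom{2n}{n}V_n(X).
\end{equation}
A simplex $\Delta$ satisfies $V(\Delta[n-j],-\Delta[j])=\binom njV_n(\Delta)$. If $\dim X\le k$, then $kX$ contains a translate of $-X$.

Finally, we use the following description of shadow covering from \cite{Klain2}.
\begin{theorem}[Klain]\label{points}
The relation $K\preceq_kL$ holds if and only if every set of at most $k+1$ points of $K$ can be translated into $L$.
\end{theorem}

\section{Shadows of any dimension}\label{sec-k}

The upper bound below applies the difference body argument of \cite{CKK} to intersections of translates, rather than to the bodies themselves. The lower bounds come from the Minkowski combinations of a simplex and its reflection considered in \cite{Chen}.

\begin{theorem}\label{allk}
Let $1\le k\le n-1$ and $m=\lceil k/2\rceil$. Then
$$\max\left\{1+\frac{(n-k)^2}{4nk},\ \frac19\sqrt{\frac{k+1}{n}}\Big(1+\frac1k\Big)^n\right\}\le\rho_{n,k}\le\left(2^{-n}\binom{2n}{n}\right)^{1/m}<4^{n/k}.$$
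\end{theorem}

\begin{proof}
Suppose that $K\preceq_kL$. Put $z_1=o$, and for $z=(z_2,\dots,z_m)\in(\RR^n)^{m-1}$ set $K(z)=\bigcap_{i=1}^m(K-z_i)$. Define $L(z)$ in the same way.

If $x,y\in K(z)$, then the points $x+z_i$ and $y+z_i$ lie in $K$, and there are at most $2m\le k+1$ of them. By Theorem~\ref{points} a single translation moves them into $L$, and so moves $x$ and $y$ into $L(z)$. Therefore $K(z)-K(z)\subseteq L(z)-L(z)$, and \eqref{rs} yields
$$V_n(K(z))\le2^{-n}\binom{2n}{n}V_n(L(z)).$$
By Fubini's theorem $\int V_n(K(z))\,dz=V_n(K)^m$, and likewise for $L$. This proves the upper bound.

For the lower bounds let $\Delta$ be a simplex of unit volume. Since $-\frac1k\Delta\preceq_k\Delta$, we have $(1-t)\Delta-\frac tk\Delta\preceq_k\Delta$ for $0\le t\le1$. Hence
\begin{equation}\label{low}
\rho_{n,k}\ge\sum_{j=0}^n\binom nj^2(1-t)^{n-j}\Big(\frac tk\Big)^j.
\end{equation}
Take $t=(n-k)/(2n^2)$. The first two terms have sum at least
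$$\big(1-(n-1)t\big)\Big(1+\big(\tfrac{n^2}k-1\big)t\Big)\ge1+\frac{n(n-k)}kt-\frac{n^3}kt^2=1+\frac{(n-k)^2}{4nk}.$$

Now take $t=1/(k+1)$. The sum in \eqref{low} equals $(1+1/k)^n\sum_jp_j^2$, where $p_j=\binom njt^j(1-t)^{n-j}$. By Chebyshev's inequality, this binomial distribution gives mass at least $3/4$ to a set of at most $4\sqrt{nt}+1\le5\sqrt{nt}$ integers. The Cauchy-Schwarz inequality then gives $\sum_jp_j^2\ge9/(80\sqrt{nt})\ge1/(9\sqrt{nt})$.
\end{proof}

In particular, $\log\rho_{n,k}$ lies between two constant multiples of $n/k$ when $k\le n/2$.

\section{Admissible simplices and a Bonnesen-type inequality}\label{sec-adm}

Throughout Sections~\ref{sec-adm}--\ref{sec-high} we assume that $n\ge3$ and $K\preceq_{n-1}L$. Enlarging $L$ preserves this relation. By approximation from outside and scaling, we may therefore assume that $L$ is a polytope of unit volume, any $n$ of whose facet normals are linearly independent.

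Let $U$ be the set of outer facet normals of $L$, each scaled to have length equal to the area of its facet. Then $\sum_{u\in U}u=o$. For a compact convex set $X$ define
$$\phi(X)=\sum_{u\in U}h_X(u)=nV(L[n-1],X),\qquad\psi(X)=\binom n2V(L[n-2],X[2]).$$
These are the coefficients of $t$ and $t^2$ in $V_n(L+tX)$. When $X$ is not a point, put $\kappa(X)=\psi(X)/\phi(X)$. We also use the norm
$$\|p\|=\phi([o,p])=\sum_{u\in U}(p\cdot u)_+=\frac12\sum_{u\in U}|p\cdot u|.$$

Set $g=h_K-h_L$ and $\epsilon=V(L[n-1],K)-1$, so that $\sum_Ug=n\epsilon$. Minkowski's inequality gives $V_n(K)\le(1+\epsilon)^n$. We may therefore assume that $\epsilon>0$.

\begin{definition}
An $n$-simplex $C$ is \emph{admissible} if there are $u_0,\dots,u_n\in U$ such that
$$-C=\{p\;:\;p\cdot u_j\le g(u_j)\text{ for }0\le j\le n\}.$$
\end{definition}

There are only finitely many admissible simplices. The circumscribing simplices of \cite{Lutwak} supply at least one.

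\begin{lemma}\label{exists}
There are a simplex $T\supseteq L$ and a number $\theta\ge\epsilon$ such that some translate of $-\theta T$ is admissible.
\end{lemma}

\begin{proof}
The relation $\sum_Uu=o$ is a sum of positive linear relations with minimal support. By general position, each of these has exactly $n+1$ terms. Since $\sum_Ug=\epsilon\sum_Uh_L$, one of them, say $\sum_j\lambda_ju_j=o$, satisfies $\sum_j\lambda_jg(u_j)=\theta\sum_j\lambda_jh_L(u_j)$ with $\theta\ge\epsilon$. Then $g-\theta h_L$ agrees with a linear function on $u_0,\dots,u_n$. Take $T=\{p:p\cdot u_j\le h_L(u_j)\text{ for all }j\}$.
\end{proof}

The next lemma is the only place in these sections where the covering hypothesis enters. It is related to the mixed volume criteria for covering in \cite{Klain}, and to the use of the ridges of a circumscribing simplex in \cite{CKK,Klain2}.

\begin{lemma}\label{wall}
If $C$ is admissible, then
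$$V(L[n-2],C,K)+V(L[n-2],C,C)\le V(L[n-1],C).$$
\end{lemma}

\begin{proof}
By \eqref{facets} it suffices to show that $g(w)+h_C(w)\le0$ whenever $C^w$ contains an edge. In that case $-w=\sum_{j=1}^{n-1}\lambda_ju_j$ with $\lambda_j\ge0$, where the $u_j$ are the normals to the facets of $-C$ containing the reflected edge. Consequently
$$h_C(w)=h_{-C}(-w)=\sum_j\lambda_jg(u_j).$$
The vectors $w,u_1,\dots,u_{n-1}$ lie in a hyperplane $\xi$. Since $L_\xi$ contains a translate of $K_\xi$, the function $g$ is bounded above on $\xi$ by a linear function. Hence $g(w)+\sum_j\lambda_jg(u_j)\le0$.
\end{proof}

So $K$ exceeds $L$ when measured against $L[n-1]$, but falls short of $L$ when measured against $(L[n-2],C)$. As in Bonnesen's inequality, such a discrepancy costs volume. For $\alpha>0$ put
$$Q_n(\alpha)=(1+\alpha)\left(1+\frac{\alpha}{(n-1)(1+\alpha)}\right)^{1-n}.$$
This quantity decreases with $n$, and therefore
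\begin{equation}\label{Q}
Q_n(\alpha)\le Q_2(\alpha)=\frac{(1+\alpha)^2}{1+2\alpha}\le1+\alpha^2.
\end{equation}

\begin{proposition}\label{bonn}
Suppose that some admissible simplex $C$ satisfies
$$\frac{V(L[n-2],C,C)}{V(L[n-1],C)}=\frac{2\kappa(C)}{n-1}\ge\frac\epsilon\alpha.$$
Then $V_n(K)\le Q_n(\alpha)$.
\end{proposition}

\begin{proof}
Let $v_j=V(L[n-j],K[j])$ and $w_j=V(L[n-1-j],K[j],C)$. Both sequences are positive and log-concave. Put $r_j=w_{j+1}/w_j$ and $r=r_0$, so that $r_j\le r$. Lemma~\ref{wall} gives $\epsilon\le\alpha(1-r)$, and in particular $r<1$.

For $0\le j\le n-2$, apply \eqref{hodge} with the fixed arguments $L[n-2-j],K[j]$ and with $(X,Y,Z)=(K,L,C)$. It shows that the quadratic $v_{j+2}-2tv_{j+1}+t^2v_j$ is nonpositive at $t=r_j$. This quadratic decreases for $t\le v_{j+1}/v_j$, so it is also nonpositive at $t=r$ whenever $v_{j+1}\ge rv_j$.

In terms of the increments $I_j=v_{j+1}/r^{j+1}-v_j/r^j$, this says that $I_j\ge0$ implies $I_{j+1}\le I_j$. If $I_j<0$, then $I_{j+1}<0$ by log-concavity. Since $I_0>0$, it follows that $I_j\le I_0$ for all $j$. Thus $v_n/r^n\le1+nI_0$; that is,
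$$V_n(K)\le r^{n-1}\big(n(1+\epsilon)-(n-1)r\big)\le r^{n-1}\big(n(1+\alpha)-(n\alpha+n-1)r\big).$$
The right-hand side is largest at $r=(n-1)(1+\alpha)/(n\alpha+n-1)$, where it equals $Q_n(\alpha)$.
\end{proof}

\section{The best universal constant}\label{sec-univ}

\begin{theorem}\label{univ}
One has $\rho_{3,2}\le343/243<1.42$, and $\rho_{n,n-1}<1.49$ for $n\ge4$. Since $\rho_{2,1}=3/2$, it follows that $\max_{n\ge2}\rho_{n,n-1}=3/2$.
\end{theorem}

\begin{proof}
Let $T\supseteq L$ be given by Lemma~\ref{exists}. Proposition~\ref{bonn} applies to any $\alpha$ for which
\begin{equation}\label{alpha}
V(L[n-1],-T)\le\alpha\,V(L[n-2],-T,-T).
\end{equation}

The sequence $m_j=V(L[n-1-j],-L[j],-T)$ is log-concave. Since $nT$ contains a translate of $-T$, we have $m_{n-1}=V(L[n-1],T)\ge m_0/n$. Therefore
$$V(L[n-2],-T,-T)\ge m_1\ge n^{-1/(n-1)}m_0.$$
For $n\ge4$ this gives \eqref{alpha} with $\alpha=8/5$, and
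$$V_n(K)\le Q_4(8/5)=\tfrac{13}5\left(\tfrac{39}{47}\right)^3<1.49.$$

For $n=3$ we show that \eqref{alpha} holds with $\alpha=4/3$ for every convex body $L\subseteq T$. This suffices, because $Q_3(4/3)=343/243$. By affine invariance we may take $T$ to be regular, centered at $o$, and of unit volume. Put $R=V(L,-T,-T)$, so that $R\le3$. If $R\le1$, the Aleksandrov-Fenchel inequality gives $V(L,L,-T)\le R^2\le R$.

Suppose that $R>1$. Replace $L$ by its Minkowski average over the symmetry group of $T$. This preserves $R$ and the inclusion $L\subseteq T$, and by concavity it does not decrease $V(L,L,-T)$. Symmetry and \eqref{facets} now show that $L\subseteq P=T\cap(-RT)$. The polytope $P$ is obtained from $T$ by removing four disjoint corners, each a translate of $sT$ with $s=(3-R)/4<1/2$. By \eqref{facets},
$$V(L,L,-T)\le V(P,P,-T)=3(1-3s^2)+s^2\le\tfrac43(3-4s)=\tfrac43R,$$
since $8s^2-\frac{16}3s+1$ has no real root.
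\end{proof}

\section{An inequality for three caps}\label{sec-caps}

To do better we need lower bounds for $\psi$. No bound in terms of $\phi$ alone is possible, because $\psi$ vanishes on segments. However, $\psi(X)$ must be large if $X$ has three parts, each of which contributes substantially to $\phi(X)$.

\begin{lemma}\label{caps}
Let $X_1,X_2,X_3$ be polytopes, and let $X$ be the convex hull of their union. Let $X'_i$ be the convex hull of the two polytopes other than $X_i$, and put $\omega_i=\phi(X)-\phi(X'_i)$. Then
$$\psi(X)\ge10^{-6}\min_i\omega_i^2.$$
\end{lemma}

\begin{proof}
By homogeneity assume that $\min_i\omega_i=1$, so that $\phi(X)\ge1$. Suppose that $\psi=\psi(X)<10^{-6}$.

Let $P(t)=V_n(L+tX)$. The sequence $P^{(j)}(0)=\frac{n!}{(n-j)!}V(L[n-j],X[j])$ is log-concave, so $P^{(j)}(0)\le(2\psi)^{j-1}$ for $j\ge2$. Hence $P''(t)\le2\psi e^{2\psi t}$. With $\lambda=250$ this gives $\lambda^2P''\le1$ on $[0,\lambda]$.

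Let $Y$ and $Z$ be polytopes that can be translated into $\lambda X$. Expanding and comparing mixed volumes term by term, we obtain
\begin{align*}
0\le V_n(L+Y)-1-\phi(Y)&\le P(\lambda)-P(0)-\lambda P'(0)\le1,\\
nV((L+Y)[n-1],Z)-\phi(Z)&\le\lambda\big(P'(\lambda)-P'(0)\big)\le1.
\end{align*}
Consider the convex set
$$W=\{p:p+Z\subseteq L+Y\}=\{p:p\cdot w\le h_L(w)+h_Y(w)-h_Z(w)\text{ for all }w\}.$$
We claim that
\begin{equation}\label{W}
V_n(W)\ge\phi(Y)-\phi(Z),\qquad\text{and}\qquad V_n(W)\le\phi(Y)-\phi(Z)+2\ \text{ if }h_Y\ge h_Z.
\end{equation}

For the first bound translate $Z$ so that $o\in Z$, and choose $z_w\in Z^w$ for each facet normal $w$ of $L+Y$. If $p\in(L+Y)\setminus W$, take the largest $t\in[0,1)$ with $p+tZ\subseteq L+Y$. Then $p+tz_w\in(L+Y)^w$ for some $w$. Thus $(L+Y)\setminus W$ is covered by the prisms $(L+Y)^w-[o,z_w]$. Their total volume is $nV((L+Y)[n-1],Z)\le\phi(Z)+1$, while $V_n(L+Y)\ge1+\phi(Y)$.

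For the second bound note that $L\subseteq W$, so that
$$V_n(W)+\phi(Z)\le V_n(W+Z)\le V_n(L+Y)\le\phi(Y)+2.$$

Now let $f_i=(h_X-h_{X'_i})/\omega_i$. These functions are nonnegative, and at each point at most one of them is nonzero. For $a\in\RR^3$ with $\sum|a_i|\le\lambda$, let
$$W(a)=\Big\{p:p\cdot w\le h_L(w)+\sum_ia_if_i(w)\text{ for all }w\Big\},\qquad v(a)=V_n(W(a)).$$
The function $\sum a_if_i$ has the form $h_Y-h_Z$ considered above. By \eqref{W}, $v(a)\ge\sum a_i$, and $v(a)\le\sum a_i+2$ when all $a_i\ge0$. Moreover $W(a)\cap W(a')=W(\min(a,a'))$, where the minimum is taken in each coordinate.

The sets $W(100,0,0)$ and $W(0,0,100)$ intersect in $L$. Their union therefore covers all of $W(100,0,100)$ except for a volume of at most $202-199=3$. Intersecting with $W(100,-50,100)$ gives
$$150\le v(100,-50,100)\le v(100,-50,0)+v(0,-50,100)+3.$$
On the other hand, $\frac12W(100,-50,0)+\frac12W(100,50,0)\subseteq W(100,0,0)$. The Brunn-Minkowski inequality yields $v(100,-50,0)\le102^2/150<70$, and similarly $v(0,-50,100)<70$. This is a contradiction.
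\end{proof}

Lower bounds for $\psi$ pass from a subset to the whole simplex as follows. If $X$ can be translated into $\lambda C$, then \eqref{fenchel}, with fixed arguments $L[n-2]$ and $(Y,Z)=(C,L)$, gives
\begin{equation}\label{sub}
\psi(X)\le2\lambda\,\kappa(C)\,\phi(X).
\end{equation}

\section{An extremal simplex}\label{sec-ext}

In this section and the next, $n\ge1300$. The notation $a\lesssim b$ means that $a$ is at most an absolute constant times $b$.

We will maximize
$$F(C)=V_n(C)/\phi(C)$$
over admissible simplices, and compare the maximizer with the simplices obtained by exchanging a facet. The model for this is the classical vertex exchange argument for inscribed simplices of maximal volume. The division by $\phi$ removes any advantage that a simplex might gain from being long and thin.

Call an $n$-simplex $C=\conv\{c_0,\dots,c_n\}$ a \emph{$U$-simplex} if the outer facet normals of $-C$, suitably scaled, belong to $U$. For $u\in U$ put
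$$\delta_l=h_C(u)-c_l\cdot u.$$
Exactly one vertex $c_*$ has $\delta_l=0$. Otherwise $-u$ would be a nonnegative combination of $n-1$ members of $U$, contrary to general position. Define
$$C\piv u=\conv\Big(\{o\}\cup\Big\{\frac{c_l-c_*}{\delta_l}:c_l\ne c_*\Big\}\Big).$$
This is again a $U$-simplex, and it is unchanged when $C$ is translated or dilated. Directly from the definition of admissibility:
\begin{equation}\label{pivot}
\text{if $C$ is admissible and $D=g(u)+h_C(u)>0$, then $c_*+D\,C\piv u$ is admissible.}
\end{equation}
Define $\gamma=\gamma_C(u)>0$ by $F(\gamma\,C\piv u)=F(C)$. Explicitly,
\begin{equation}\label{gamma}
\gamma^{n-1}=\frac{\phi(C\piv u)}{\phi(C)}\prod_{c_l\ne c_*}\delta_l.
\end{equation}

For a family $t=(t_l)$ of numbers or vectors, $\bar t$ denotes the mean of $t_2,\dots,t_n$. For numbers we also use the seminorm
$$N(t)=\Big(\sum_{l=2}^n(t_l-\bar t\,)^2\Big)^{1/2}.$$

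\begin{lemma}\label{amgm}
Let $C$ be a $U$-simplex, and put $e=c_0-c_1$. Suppose that $C\subseteq[c_0,c_1]+B$, where $B$ is a compact convex set containing $o$. For $u\in U$ put
$$x=e\cdot u,\qquad\eta=h_B(u)+|x|\,\phi(B)/\|e\|,$$
and let $0=d_0<d_1\le\dots\le d_{n-1}$ be the numbers $\min(\delta_0,\delta_1),\delta_2,\dots,\delta_n$ in increasing order. Then $\min(\delta_0,\delta_1)\le\eta$, and there are $A=A(u)\ge0$ and $s=s(u)\ge0$ such that
\begin{enumerate}
\item[\bf(i)] $\gamma=A-\frac s{n-1}$ and $\bar\delta\le A\le\bar\delta+\frac{3\eta}{n-1}$;
\item[\bf(ii)] $\big(\sum_{i\ge1}(d_i-A)^2\big)^{1/2}\le2\sqrt{As}+s+2\eta$;
\item[\bf(iii)] $N(\delta)\le2\bar\delta+2s+4\eta$;
\item[\bf(iv)] $\sum_U\eta=3\phi(B)$ and $(n-1)\sum_U(\gamma-h_C)+\sum_Us\le9\phi(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion gives $\min(\delta_0,\delta_1)\le h_B(u)$, and hence $\delta^+:=\max(\delta_0,\delta_1)\le|x|+h_B(u)$. Let $\delta^\circ=\min(\delta^+,d_1)$ be the least positive $\delta_l$.

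The cap $c_*+\delta^\circ C\piv u$ lies in $C$, so $\vartheta=\delta^\circ\phi(C\piv u)/\phi(C)$ is at most $1$. This cap also lies in $J+B$, where $J$ consists of the points $p\in[c_0,c_1]$ with $p\cdot u\ge h_C(u)-\delta^\circ-h_B(u)$. We have $|x|\phi(J)\le(\delta^\circ+h_B(u))\|e\|$ and $\phi(C)\ge\|e\|$. It follows that $\vartheta|x|\le\delta^\circ+\eta$, and so $\vartheta\delta^+\le d_1+2\eta$.

By \eqref{gamma}, $\gamma^{n-1}=(\vartheta/\delta^\circ)\,\delta^+d_1\cdots d_{n-1}$. Whether $\delta^\circ$ equals $\delta^+$ or $d_1$, we conclude that
$$\gamma^{n-1}\le(d_1+2\eta)\,d_2\cdots d_{n-1}.$$
Call these factors $m_1,\dots,m_{n-1}$. Let $A$ be their mean, and let $s=(n-1)(A-\gamma)\ge0$. Since $(n-1)A=(n-1)\bar\delta+\min(\delta_0,\delta_1)+2\eta$, assertion (i) holds.

Let $\sqrt\mu$ be the mean of the numbers $\sqrt{m_i}$, and put $\zeta_i=\sqrt{m_i}-\sqrt\mu$. Then $\gamma\le\mu\le A$ and $\sum\zeta_i^2=(n-1)(A-\mu)\le s$. Since $m_i-\mu=2\sqrt\mu\,\zeta_i+\zeta_i^2$, we have
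$$\Big(\sum(m_i-A)^2\Big)^{1/2}\le\Big(\sum(m_i-\mu)^2\Big)^{1/2}\le2\sqrt{As}+s.$$
This gives (ii). Restoring the term $d_0=0$ gives $N(\delta)\le A+2\sqrt{As}+s+2\eta$, which implies (iii). Finally, (iv) follows by summing (i) over $U$, since $\sum_U|x|=2\|e\|$ and $\sum_U\bar\delta=\sum_Uh_C$.
\end{proof}

From now on, $C$ is an admissible simplex that maximizes $F$. By \eqref{pivot},
\begin{equation}\label{max}
D(u):=g(u)+h_C(u)\le\gamma_C(u)\qquad\text{for all }u\in U.
\end{equation}
Label the vertices so that $[c_0,c_1]$ is a longest edge in the norm $\|\cdot\|$. Put $e=c_0-c_1$ and $x(u)=e\cdot u$. Split $U$ into disjoint sets $U_+$ and $U_-$, with $x\ge0$ on $U_+$ and $x\le0$ on $U_-$. The vector $v=\|e\|^{-1}\sum_{U_+}u$ satisfies $v\cdot e=1$ and $|v\cdot p|\le\|p\|/\|e\|$ for all $p$. Write
$$c_l=c_0-a_le+b_l,\qquad v\cdot b_l=0.$$
Then $b_0=b_1=o$, and $0\le a_l\le1$ by the choice of edge. Exchanging $c_0$ with $c_1$ and $U_+$ with $U_-$ if necessary, we may assume that $\bar a\ge1/2$. Put
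$$B=\conv\{b_0,\dots,b_n\},\qquad\beta=\phi(B),\qquad y_l(u)=b_l\cdot u.$$
Then $C\subseteq[c_0,c_1]+B$, and for either choice of sign,
\begin{equation}\label{center}
\sum_{U_\pm}y_l=0,\qquad\sum_{U_\pm}|x|=\|e\|.
\end{equation}

The number $\beta$ measures the size of $C$ across its longest edge. The next proposition says that $\beta$ is large, and that on average the Euclidean length of $y(u)-\bar y(u)$ is no larger than a constant times $\max_ly_l(u)$.

\begin{proposition}\label{sparse}
One has $n(n-1)\epsilon\le9\beta$ and $\sum_UN(y)\lesssim\beta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{amgm} to $C$ and $B$. By (iv),
$$n(n-1)\epsilon+\sum_U\big(s+(n-1)(\gamma-D)\big)\le9\beta.$$
In view of \eqref{max}, this proves the first assertion. Collect the error terms into
$$E(u)=\eta+|\bar y|+s+(n-1)(\gamma-D).$$
Since $\sum_U|\bar y|=2\|\bar b\|\le2\beta$, we have $\sum_UE\le14\beta$.

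\smallskip
{\em Step 1: a first estimate.} For each $u$,
$$\delta_l=\delta_0+a_lx-y_l=\delta_1-(1-a_l)x-y_l.$$
Here $\delta_0\le\eta$ on $U_+$ and $\delta_1\le\eta$ on $U_-$. Hence $\bar\delta\le|x|+E$, and (iii) gives $N(xa-y)\lesssim|x|+E$. Summing over $U_+$ and using \eqref{center} gives $N(a)\lesssim1+\beta/\|e\|$. Since $|x|\beta/\|e\|\le\eta$, it follows that
\begin{equation}\label{first}
N(y)\lesssim|x|+E\qquad\text{on }U.
\end{equation}
Let $G=\{u\in U_+:x>0\text{ and }E\le x/1000\}$. On $U_+\setminus G$ we have $x\lesssim E$, and therefore
\begin{equation}\label{bad}
\sum_{U_+\setminus G}x\lesssim\beta,\qquad\sum_{U_+\setminus G}N(y)\lesssim\beta.
\end{equation}
If $\sum_Gx<\|e\|/2$, then $\|e\|\lesssim\beta$, and summing \eqref{first} completes the proof. So assume that $\sum_Gx\ge\|e\|/2$.

\smallskip
{\em Step 2: exchanging a facet.} Fix $u\in G$. Until the last paragraph of the proof, $x,y,\delta,\gamma,\eta,D,E$ refer to this $u$. Put $M=E\|e\|/x$, so that $\beta\le M\le\|e\|/1000$.

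By (i), $|A-\bar ax|\le2E$. Thus $A$ and $\gamma$ lie in $[0.49x,1.01x]$, and $D\ge\gamma-E>0$. The right-hand side of (ii) is less than $0.07x$, so $d_1\ge0.42x>\delta_0$. This forces $\delta_0=0$; that is, $c_*=c_0$. Consequently $\delta_1=x$, $N(\delta)\le0.07x$, and
$$w_l:=\gamma/\delta_l\in[1/3,3]\qquad\text{for }1\le l\le n.$$

The simplex $\hat C=\gamma\,C\piv u$ has vertices $\hat c_0=o$ and $\hat c_l=w_l(b_l-a_le)$. From $\delta_l=a_lx-y_l$ we obtain
\begin{equation}\label{wa}
w_la_l=w_1+w_ly_l/x.
\end{equation}
It follows that $\hat C\subseteq[\hat c_0,\hat c_1]+\hat B$, where $\hat B=3B+[o,-3h_B(u)e/x]$. Note that $\phi(\hat B)=3\eta\|e\|/x\le3M$ and $\phi(\hat C)\le4\|e\|$. Hats will mark the quantities of Lemma~\ref{amgm} for the pair $\hat C,\hat B$.

Put $\theta=D/\gamma$, so that $0\le(n-1)(1-\theta)\le3E/x$. The simplex $c_0+\theta\hat C$ is admissible, and $F(\hat C)=F(C)$ is the maximal value of $F$. Applying \eqref{pivot} to $c_0+\theta\hat C$ therefore gives
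$$g(u')+c_0\cdot u'+\theta h_{\hat C}(u')\le\hat\gamma(u')\qquad\text{for all }u'\in U.$$
Summing over $u'$ yields
$$(n-1)\sum_U(\hat\gamma-h_{\hat C})\ge-(n-1)(1-\theta)\phi(\hat C)\ge-12M.$$
By (iv), we conclude that
\begin{equation}\label{hat}
\sum_U(\hat s+\hat\eta)\lesssim M.
\end{equation}

\smallskip
{\em Step 3: testing with a second normal.} Let $u'\in U_-$, and put
$$p_l=(\hat c_l-\hat c_1)\cdot u'=\hat\delta_1-\hat\delta_l,\qquad z=y(u')+\frac{|x(u')|}{x}\,y.$$
By \eqref{wa}, $p_l=w_lz_l$. Since $\hat\delta_1\le\hat\eta$ on $U_-$, assertion (iii) gives
\begin{equation}\label{Np}
N(p)\le2|\bar p|+2\hat s+6\hat\eta.
\end{equation}
Now $z_l=(p_l-\bar p)/w_l+\bar p\,\delta_l/\gamma$. Taking first the seminorm $N$ and then the mean, we find that
$$N(z)\le3N(p)+|\bar p|,\qquad|\bar p|\le3|\bar z|+\frac{9N(p)}{\sqrt{n-1}}\le3|\bar z|+\frac{N(p)}4.$$
Together with \eqref{Np}, these give $N(z)\lesssim|\bar z|+\hat s+\hat\eta$. Also $\sum_{U_-}|\bar z|\le2\beta+\|e\|\,|\bar y|/x\le3M$. By \eqref{hat},
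\begin{equation}\label{pair}
\sum_{u'\in U_-}N\Big(y(u')+\frac{|x(u')|}{x}\,y\Big)\lesssim M.
\end{equation}
By \eqref{center}, the vectors inside $N$ add up to $\|e\|y/x$. The triangle inequality therefore gives $\|e\|N(y)/x\lesssim M$. Using this in \eqref{pair} gives $\sum_{U_-}N(y(u'))\lesssim M$.

We have shown that, for every $u\in G$,
$$N(y(u))\lesssim E(u)\qquad\text{and}\qquad x(u)\sum_{u'\in U_-}N(y(u'))\lesssim\|e\|\,E(u).$$
Sum both inequalities over $G$, recalling that $\sum_Gx\ge\|e\|/2$. This yields $\sum_GN(y)\lesssim\beta$ and $\sum_{U_-}N(y)\lesssim\beta$. Together with \eqref{bad}, this completes the proof.
\end{proof}

\section{The volume ratio in high dimensions}\label{sec-high}

It remains to find three caps of size comparable to $\beta$. They come either from a single large triangle, or from a random partition of many small vertices.

\begin{proposition}\label{kappa}
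The extremal simplex satisfies $\beta\lesssim\kappa(C)$.
\end{proposition}

\begin{proof}
Let $r=\max_l\|b_l\|$, so that $0<r\le2\|e\|$. Since $B\subseteq C-[c_0,c_1]$, the set $B$ can be translated into $2C$.

\smallskip
{\em We first show that $r\lesssim\kappa(C)$.} Choose $b=b_l$ with $\|b\|=r$, and put $e'=re/\|e\|$. For a unit vector $p=(p_1,p_2)\in\RR^2$ let $Sp=p_1e'+p_2b$. Pairing with $v$ shows that $\|Sp\|\ge r|p_1|$, and the triangle inequality gives $\|Sp\|\ge r(|p_2|-|p_1|)$. Hence $\|Sp\|\ge r/3$.

For $u\in U$ let $\pi(u)=(e'\cdot u,b\cdot u)/r$. Define a measure $\mu$ on the unit circle by placing mass $|\pi(u)|$ at $\pi(u)/|\pi(u)|$ for each nonzero $\pi(u)$. This measure has total mass at most $4$, has center of mass $o$, and satisfies $\int(p\cdot w)_+\,d\mu(w)\ge1/3$ for every unit vector $p$.

The measures with these three properties form a weakly compact set, and each of them has at least three points in its support. If $p^1,p^2,p^3$ are distinct support points, then the three integrals
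$$\int\Big(p^i\cdot w-\max_{j\ne i}p^j\cdot w\Big)_+\,d\mu(w)$$
are positive. For a fixed triple they depend continuously on $\mu$. By compactness, a triple of unit vectors can always be chosen so that all three integrals exceed a positive absolute constant.

For such a triple put $X_i=\{Sp^i\}$. The numbers $\omega_i$ of Lemma~\ref{caps} are $r$ times the integrals above, so the triangle $X$ satisfies $r^2\lesssim\psi(X)$. Since $X\subseteq[-e',e']+[-b,b]$, we have $\phi(X)\le4r$, and $X$ can be translated into $8C$. Now \eqref{sub} gives $r\lesssim\kappa(C)$.

\smallskip
{\em We may therefore assume that $r\le\tau\beta$,} where $\tau\le1/2$ is a positive absolute constant to be chosen. Let
$$X=\conv\{b_l-\bar b:2\le l\le n\}.$$
Then $o\in X$ and $X+\bar b\subseteq B\subseteq X+\bar b+[o,-\bar b]$, so that $\beta/2\le\phi(X)\le\beta$.

By Proposition~\ref{sparse}, $\sum_UN(y)\le\Lambda_0\beta$ for an absolute constant $\Lambda_0$. Let $H$ be the set of $u\in U$ with $h_X(u)>0$ and $N(y(u))\le4\Lambda_0h_X(u)$. Then $\sum_Hh_X\ge\beta/4$. For each $u\in H$, at most $64\Lambda_0^2$ indices $l\ge2$ satisfy $y_l-\bar y>h_X(u)/2$.

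Color the indices $2,\dots,n$ independently and uniformly with three colors. Let $X_i$ be the convex hull of $o$ and the points $b_l-\bar b$ of color $i$. For $u\in H$, all of the indices just described receive color $i$ with probability at least $3^{-64\Lambda_0^2}$. In that event $h_X(u)-h_{X'_i}(u)\ge h_X(u)/2$. It follows that
$$\mathbb E\,\omega_i\ge\sigma\beta,\qquad\text{where }\sigma=3^{-64\Lambda_0^2}/8.$$

To bound the variance we use the standard self-bounding argument \cite[Chapter 3]{BLM}. Let $Z=\phi(X'_i)=\phi(X)-\omega_i$, and let $Z_l$ be the same quantity computed with the point of index $l$ omitted. Then $Z_l$ does not depend on the color of $l$, and $0\le Z-Z_l\le\|b_l-\bar b\|\le2r$. For each $u$, at most one omission lowers $h_{X'_i}(u)$, so $\sum_l(Z-Z_l)\le Z\le\beta$. The Efron-Stein inequality gives
$$\operatorname{Var}\omega_i\le\mathbb E\sum_l(Z-Z_l)^2\le2\tau\beta^2.$$
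Take $\tau=\sigma^2/25$. By Chebyshev's inequality each event $\omega_i<\sigma\beta/2$ has probability less than $1/3$, so some coloring avoids all three. Lemma~\ref{caps} and \eqref{sub} then give
$$\beta^2\lesssim\psi(X)\le4\kappa(C)\,\beta.\qedhere$$
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $\Lambda$ such that, for every $n\ge2$,
$$1+\frac1{4n(n-1)}\le\rho_{n,n-1}\le1+\frac{\Lambda}{n^2}.$$
\end{theorem}

\begin{proof}
The lower bound is part of Theorem~\ref{allk}. For $n<1300$ the upper bound follows from Theorem~\ref{univ}, once $\Lambda$ is large enough. For $n\ge1300$, Propositions~\ref{sparse} and~\ref{kappa} provide an admissible simplex $C$ with
$$n\epsilon\lesssim\frac{2\kappa(C)}{n-1}.$$
Thus Proposition~\ref{bonn} applies with $\alpha\lesssim1/n$, and \eqref{Q} gives $V_n(K)\le1+\alpha^2$.
\end{proof}

\section{What remains open}

The theorems above determine the best universal constant and the order of decay for hyperplane shadows. They do not answer the following questions.

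\begin{enumerate}
\item[I.] What is the exact value of $\rho_{n,n-1}$ for $n\ge3$? Does $n^2(\rho_{n,n-1}-1)$ converge?

\smallskip\noindent
Chen \cite{Chen} conjectured that the extremal ratio comes from a Minkowski combination of a simplex and its reflection. This fails for $n=3$, where those combinations give at most $1.1634$. Let $\Delta=\{x\in\RR^4:x_i\ge0,\ \sum x_i=1\}$, and let $K$ be the part of $\Delta$ on which $x_i+x_j\ge t$ for all $i\ne j$, with $t=1/10$. Given three points of $K$, two of their four coordinatewise minima are attained at the same point, so the four minima have sum at least $t$. Theorem~\ref{points} now shows that $K\preceq_2(1-t)\Delta$. Inclusion-exclusion gives $V_3(K)/V_3(\Delta)=1-18t^2+30t^3$, and hence $\rho_{3,2}\ge850/729>1.1659$.\\

\item[II.] Is $\rho_{n,n-1}\le n/(n-1)$ in every dimension?

\smallskip\noindent
Theorems~\ref{univ} and~\ref{main} leave only finitely many dimensions $n\ge4$ undecided, but the constants in the proof of Theorem~\ref{main} are too large to settle them.\\

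\item[III.] Is $\log\rho_{n,k}$ of order $(n-k)^2/(nk)$ for all $k$?

\smallskip\noindent
Theorem~\ref{allk} gives a lower bound of this order throughout. The matching upper bound is proved here when $k=n-1$, and when $k/n$ is bounded away from $1$. The range $2\le n-k=o(n)$ remains.\\

\item[IV.] Is $\rho_{n,k}\le(1+1/k)^n$?

\smallskip\noindent
This holds for $k=1$ and for $k=n-1$. By Theorem~\ref{allk}, it would identify the exact exponential growth rate of $\rho_{n,k}$ for each fixed $k$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ball}
K.~Ball, \emph{Shadows of convex bodies}, Trans. Amer. Math. Soc. \textbf{327} (1991), 891--901.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, Oxford, 2013.

\bibitem{BK}
R.~Brandenberg and S.~K\"onig, \emph{No dimension-independent core-sets for containment under homothetics}, Discrete Comput. Geom. \textbf{49} (2013), 3--21.

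\bibitem{Chen}
C.~Chen, \emph{Maximizing volume ratios for shadow covering by tetrahedra}, arXiv:1201.2580.

\bibitem{CKK}
C.~Chen, T.~Khovanova, and D.~A.~Klain, \emph{Volume bounds for shadow covering}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1161--1177.

\bibitem{Klain}
D.~A.~Klain, \emph{Covering shadows with a smaller volume}, Adv. Math. \textbf{224} (2010), 601--619.

\bibitem{Klain2}
D.~A.~Klain, \emph{Containment and inscribed simplices}, Indiana Univ. Math. J. \textbf{59} (2010); arXiv:0905.3514.

\bibitem{Lutwak}
E.~Lutwak, \emph{Containment and circumscribing simplices}, Discrete Comput. Geom. \textbf{19} (1998), 229--235.

\bibitem{RS}
C.~A.~Rogers and G.~C.~Shephard, \emph{The difference body of a convex body}, Arch. Math. \textbf{8} (1957), 220--233.

\bibitem{Schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

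\end{thebibliography}
\end{document}
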